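# A Short Proof of the Tolerance Dichotomy for Wired Spanning Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hide one edge of the wired spanning forest of a spherically symmetric tree. Heicklen and Lyons showed that a single series decides whether its status can be recovered from the other edges. We give a short, self-contained proof of their theorem by computing the conditional odds that the hidden edge is present. The proof needs no bound on the degrees.

## §1. Introduction

The wired spanning forest, $\mathsf{WSF}$, of an infinite graph is the weak limit of uniform spanning trees of finite subgraphs whose exteriors have been collapsed to a point. It goes back to Pemantle (1991), and its general theory is developed by Benjamini, Lyons, Peres, and Schramm (2001), cited below as [BLPS01]. In a spanning tree of a finite graph, the status of any one edge can be found by counting the others. Heicklen and Lyons (2003) discovered that this rigidity can be lost in the limit, even when the underlying graph is a tree.

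Let us recall their terminology. Write $\omega$ for the set of edges of the forest. For an edge $e$, put
$$
\pi_e:=\mathsf{WSF}\big[e\in\omega \bigm| \omega\setminus\{e\}\big].
$$
The forest is **change intolerant** if $\pi_e=\mathbf 1_{\{e\in\omega\}}$ a.s. for every $e$. It is **insertion tolerant** if $\pi_e>0$ a.s. for every $e$. It is **essentially deletion tolerant** if, for every $e$, we have $\pi_e<1$ a.s. on the event that the endpoints of $e$ both lie in infinite components of $\omega\setminus\{e\}$.

Let $T$ be an infinite, locally finite, rooted tree, and let $T_n$ be the set of vertices at distance $n$ from the root. We call $T$ **spherically symmetric** if the number of children of a vertex depends only on its distance from the root.

**Theorem 1.1.** *Suppose that $T$ is spherically symmetric and transient, so that the numbers $L_n:=\sum_{j>n}1/|T_j|$ are finite. Put*
$$
S:=\sum_{n\ge1}\frac1{|T_n|^2L_nL_{n-1}} .
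$$

*(i) If $S=\infty$, then $\mathsf{WSF}$ is change intolerant.*

*(ii) If $S<\infty$, then $\mathsf{WSF}$ is insertion tolerant.*

*(iii) If $S<\infty$, then $\mathsf{WSF}$ is essentially deletion tolerant.*

For example, the terms of $S$ are constant when every vertex has $d\ge2$ children, and they are of order $n^{-2}$ when $|T_n|\asymp n^\gamma$ with $\gamma>1$. Theorem 1.1 is due to Heicklen and Lyons, who assume bounded degree in (iii). They also allow the resistance of an edge to depend on its level, and so shall we (Theorem 3.2).

The original proof begins with a consequence of Wilson's algorithm from [BLPS01]: the component of a vertex can be built from a random ray and an independent percolation. Each of the three properties is then translated into singularity or absolute continuity of measures on the two sides of an edge, which need not themselves be spherically symmetric. Part (i) is deduced from the criterion for one-endedness in Corollary 11.4 of [BLPS01]. Part (iii) uses Theorem 4.14 of Lyons (1992) on branching processes.

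We use only the definition of $\mathsf{WSF}$ and the martingale convergence theorems. The mean of a binomial distribution yields the law of the forest in a ball. From that law we read off $\pi_e$ for all edges at once, and we see that each component grows as a size-biased percolation cluster. A single bound on the survival probability of that cluster then gives both (i) and (iii).

Several ingredients have earlier sources. Our martingale $X_n$, and its role as a density, are those of Heicklen and Lyons, who were motivated by the size-biasing method of Lyons, Pemantle, and Peres (1995). It is also a form of the conductance martingale of Morris (2003). The finite form of our formula for $\pi_e$ is an instance of Kirchhoff's formula for the probability of an edge. Cao, Li, and Yu (2026) recently used effective resistances in conditioned networks, with an $L^2$ martingale bound, to compare free and wired forests on certain layered networks. Finally, Lemma 3.1 is a special case of Theorems 1 and 2 of Kersting (2020), whose result could also be inserted in the original proof to remove the degree bound. We prove that lemma directly.

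Section 2 contains the computation in a ball and its two consequences. Section 3 contains the survival bound and the proof of the theorem.

## §2. Reduction to a Ball

From now on, $T$ is spherically symmetric, and each vertex of $T_{n-1}$ has $d_n=|T_n|/|T_{n-1}|$ children. Every edge $e$ between $T_{n-1}$ and $T_n$ has resistance $r_n\in(0,\infty)$, that is, conductance $C(e)=1/r_n$. We assume that this network is transient, which means that
$$
L_n:=\sum_{j>n}\frac{r_j}{|T_j|}<\infty .
$$
Set
$$
c_n:=\frac1{|T_n|L_n},\qquad p_n:=\frac{L_n}{L_{n-1}},\qquad a_n:=\frac{r_n}{|T_n|^2L_nL_{n-1}} .
$$
Since $L_{n-1}=L_n+r_n/|T_n|$, we have for $n\ge1$
$$
p_n=\frac{r_n^{-1}}{r_n^{-1}+c_n},\qquad c_{n-1}=d_np_nc_n,\qquad a_n=(1-p_n)c_n. \tag{2.1}
$$
For a subgraph $K$ of $T$, define
$$
X_n(K):=c_n\,|K\cap T_n| .
$$

Let $B_n$ be the ball of radius $n$ about the root, let $\mathsf E_n$ be its edge set, and put $\omega_n:=\omega\cap\mathsf E_n$. We regard a subset of $\mathsf E_n$ as a spanning subgraph of $B_n$, so isolated vertices count as components. Because $T$ is a tree, if $x\in B_n$ has component $K$ in $\omega$, then its component in $\omega_n$ is $K\cap B_n$.

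To define $\mathsf{WSF}$, identify the vertices of $T_m$ in $B_m$ and choose a spanning tree of the resulting graph with probability proportional to the product of its conductances. Then $\mathsf{WSF}$ is the weak limit of these laws as $m\to\infty$.

**Lemma 2.1.** *For $\eta\subseteq\mathsf E_n$, the probability $\mathsf{WSF}[\omega_n=\eta]$ is proportional to*
$$
w_n(\eta):=\prod_{e\in\eta}C(e)\,\prod_K X_n(K),
$$
*where $K$ runs over the components of $\eta$.*

*Proof.* We first check that these weights are consistent. Fix $\eta\subseteq\mathsf E_{n-1}$. For each component $K$ of $\eta$, let $D_K$ be the set of the $d_n|K\cap T_{n-1}|$ edges from $K$ to $T_n$. An extension $\eta'\subseteq\mathsf E_n$ of $\eta$ amounts to a choice of $S_K\subseteq D_K$ for each $K$. The enlarged component $K$ has $|S_K|$ vertices in $T_n$. Each edge of $D_K\setminus S_K$ leaves an isolated vertex in $T_n$, which contributes a factor $c_n$ to the weight. Hence, by (2.1),
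$$
w_n(\eta')=\gamma_n\prod_{e\in\eta}C(e)\,\prod_K\Big(c_n|S_K|\;p_n^{|S_K|}(1-p_n)^{|D_K\setminus S_K|}\Big), \tag{2.2}
$$
where $\gamma_n:=(r_n^{-1}+c_n)^{|T_n|}$. The sum over $S_K$ of the expression in large parentheses is a binomial mean, equal to $c_np_n|D_K|=X_{n-1}(K)$. Thus
$$
\sum_{\eta'}w_n(\eta')=\gamma_n\,w_{n-1}(\eta). \tag{2.3}
$$

Now fix $m$, and for $n<m$ replace $L_n$ by $\sum_{n<j\le m}r_j/|T_j|$ in all the definitions. Then (2.1), and hence (2.3), still hold for $1\le n<m$, and $c_{m-1}=d_m/r_m$. A spanning tree of $B_m$ with $T_m$ identified consists of some $\eta\subseteq\mathsf E_{m-1}$ together with exactly one edge from each component $K$ of $\eta$ to $T_m$. The edges available to $K$ have total conductance $X_{m-1}(K)$. So the restriction of the random spanning tree to $\mathsf E_{m-1}$ has law proportional to $w_{m-1}$. By (2.3), its restriction to $\mathsf E_n$ has law proportional to $w_n$ for every $n<m$. Letting $m\to\infty$ with $n$ fixed proves the lemma. ∎

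Our first consequence is a formula for $\pi_e$. Here $1/0:=\infty$.

**Corollary 2.2.** *Let $e$ have endpoints $x$ and $y$, and let $K_x$ and $K_y$ be their components in $\omega\setminus\{e\}$. Then $\mathsf{WSF}$-a.s.,*
$$
\frac{\pi_e}{1-\pi_e}=C(e)\lim_{n\to\infty}\Big(\frac1{X_n(K_x)}+\frac1{X_n(K_y)}\Big)\in[0,\infty]. \tag{2.4}
$$

*Proof.* Take $n$ with $e\in\mathsf E_n$ and condition on $\omega_n\setminus\{e\}$. Adding $e$ merges $K_x\cap B_n$ with $K_y\cap B_n$ and changes no other component. By Lemma 2.1, the conditional probabilities that $e$ is present and absent are therefore in the ratio
$$
C(e)\big(X_n(K_x)+X_n(K_y)\big)\;:\;X_n(K_x)\,X_n(K_y).
$$
The first quantity is a.s. positive, since $w_n(\omega_n)>0$ a.s. By Lévy's martingale convergence theorem, the conditional probability that $e$ is present tends a.s. to $\pi_e$. ∎

The second consequence is a comparison with percolation. For any $\eta\subseteq\mathsf E_k$, let $\mathsf{Perc}^\eta$ be the measure under which $\omega_k=\eta$ and, for all $n>k$, each edge between $T_{n-1}$ and $T_n$ is present independently with probability $p_n$. When $w_k(\eta)>0$, let $\mathsf{WSF}^\eta$ be $\mathsf{WSF}$ conditioned on $\omega_k=\eta$.

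**Corollary 2.3.** *Suppose that $w_k(\eta)>0$, and let $K$ be the component in $\omega$ of a vertex $x\in B_k$. For $n\ge k$, the law of $K\cap B_n$ under $\mathsf{WSF}^\eta$ has density $X_n(K)/X_k(K)$ with respect to its law under $\mathsf{Perc}^\eta$.*

Note that $X_k(K)$ is a positive constant determined by $\eta$ and $x$.

*Proof.* Let $j>k$, and let $D$ be the set of edges from $K\cap T_{j-1}$ to $T_j$. By (2.2) and (2.3), the $\mathsf{WSF}$-probability given $\omega_{j-1}$ that $\omega\cap D$ equals a specified set $A\subseteq D$ is
$$
\frac{c_j|A|}{X_{j-1}(K)}\;p_j^{|A|}(1-p_j)^{|D\setminus A|}.
$$
This depends on $\omega_{j-1}$ only through $K\cap B_{j-1}$, and it is the corresponding percolation probability multiplied by $X_j(K)/X_{j-1}(K)$. These factors telescope over $k<j\le n$. ∎

## §3. Martingales and Survival

Corollaries 2.2 and 2.3 leave us with the behavior of $X_n$ under percolation. The survival bound (3.1) below is the spherically symmetric case of the capacity bound of Lyons (1992), and we prove it by the same kind of induction; see also Marchal (1998). The plan for (b), which is to compare the probabilities of survival and of a positive limit and then to apply a zero-one law, also appears in Kersting (2020).

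**Lemma 3.1.** *Let $\eta\subseteq\mathsf E_k$ be arbitrary, and let $K$ be the component of a vertex $x\in B_k$. The following hold under $\mathsf{Perc}^\eta$.*

*(a) If $\sum_n a_n=\infty$, then $K$ is finite a.s.*

*(b) If $\sum_n a_n<\infty$, then $X_n(K)$ converges a.s. and in $L^2$ to a limit $W(K)$, and $W(K)>0$ a.s. on the event that $K$ is infinite.*

*Proof.* Write $\mathbf P:=\mathsf{Perc}^\eta$, $X_n:=X_n(K)$, $\mathcal F_n:=\sigma(\omega_n)$, and $b_n:=\sum_{j>n}a_j\in(0,\infty]$. For $n\ge k$, let $s_n$ be the probability that a given vertex of $T_n$ is joined to infinitely many of its descendants. Then
$$
1-s_{j-1}=(1-p_js_j)^{d_j}\qquad(j>k).
$$
We claim that
$$
s_n\le 2c_n/b_n\qquad(n\ge k). \tag{3.1}
$$
We may assume that $s_n>0$, in which case $s_j>0$ for all $j>n$. Given $j>n$, define $t>0$ by $1-p_js_j=e^{-2t}$, so that $1-s_{j-1}=e^{-2d_jt}$. Concavity of $\tanh$ on $[0,\infty)$ gives $\tanh(d_jt)\le d_j\tanh t$, whence
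$$
\frac2{s_{j-1}}-1=\coth(d_jt)\ \ge\ \frac{\coth t}{d_j}=\frac1{d_j}\Big(\frac2{p_js_j}-1\Big).
$$
Multiplying by $c_{j-1}=d_jp_jc_j$ and using (2.1), we get
$$
c_{j-1}\Big(\frac2{s_{j-1}}-1\Big)\ \ge\ c_j\Big(\frac2{s_j}-1\Big)+a_j .
$$
All terms are positive, so iteration yields $c_n(2/s_n-1)\ge b_n$. This proves (3.1). A union bound over $K\cap T_n$ now gives
$$
\mathbf P[K\text{ is infinite}\mid\mathcal F_n]\le 2X_n/b_n\qquad(n\ge k). \tag{3.2}
$$

(a) Here $b_k=\infty$, so this is immediate from (3.2).

(b) For $n>k$, the conditional law of $|K\cap T_n|$ given $\mathcal F_{n-1}$ is binomial with parameters $d_n|K\cap T_{n-1}|$ and $p_n$. By (2.1),
$$
\mathbf E[X_n\mid\mathcal F_{n-1}]=X_{n-1},\qquad \operatorname{Var}(X_n\mid\mathcal F_{n-1})=a_nX_{n-1}.
$$
Thus $(X_n)_{n\ge k}$ is a martingale bounded in $L^2$, and its limit $W$ satisfies
$$
\mathbf E[W\mid\mathcal F_n]=X_n,\qquad \mathbf E[W^2\mid\mathcal F_n]=X_n^2+b_nX_n.
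$$
By the Cauchy–Schwarz inequality,
$$
\mathbf P[W>0\mid\mathcal F_n]\ge\frac{X_n}{X_n+b_n}.
$$
Almost surely on $\{W=0\}$, the left side tends to $0$ by Lévy's zero-one law, so $X_n/b_n\to0$. Then the left side of (3.2) tends to $0$ too, and Lévy's law shows that $K$ is finite. ∎

We can now prove the main result. Theorem 1.1 is the case $r_n\equiv1$.

**Theorem 3.2.** *Let $T$ be a transient spherically symmetric tree network as in Section 2, and put*
$$
S:=\sum_{n\ge1}\frac{r_n}{|T_n|^2L_nL_{n-1}}=\sum_{n\ge1}a_n .
$$

*(i) If $S=\infty$, then $\mathsf{WSF}$ is change intolerant.*

*(ii) If $S<\infty$, then $\mathsf{WSF}$ is insertion tolerant.*

*(iii) If $S<\infty$, then $\mathsf{WSF}$ is essentially deletion tolerant.*

*Proof.* Fix an edge $e$, and let $x,y,K_x,K_y$ be as in Corollary 2.2. Choose $k$ with $e\in\mathsf E_k$, and let $\eta$ be any of the finitely many subsets of $\mathsf E_k$ with $w_k(\eta)>0$.

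(i) Suppose that $e\notin\eta$. Then $K_x$ is the component of $x$ in $\omega$. By Corollary 2.3 and Lemma 3.1(a), for every $M<\infty$,
$$
\mathsf{WSF}^\eta[X_n(K_x)\le M]\le\frac{M}{X_k(K_x)}\,\mathsf{Perc}^\eta[K_x\cap T_n\ne\varnothing]\longrightarrow0
$$
as $n\to\infty$. The same holds for $y$. So the sequence in (2.4) tends to $0$ in $\mathsf{WSF}^\eta$-probability, and $\pi_e=0$ $\mathsf{WSF}^\eta$-a.s. Since this holds for every $\eta$ not containing $e$, we have $\pi_e\le\mathbf 1_{\{e\in\omega\}}$ $\mathsf{WSF}$-a.s. The two sides have the same expectation, so they are equal a.s.

(ii) and (iii) Now $\eta$ may or may not contain $e$. Let $K$ be the component of $x$ in $\omega$. By Lemma 3.1(b), the densities in Corollary 2.3 converge in $L^1(\mathsf{Perc}^\eta)$. Hence the law of $K$ under $\mathsf{WSF}^\eta$ has density $W(K)/X_k(K)$ with respect to its law under $\mathsf{Perc}^\eta$.

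Since $K_x$ is a function of $K$, every $\mathsf{Perc}^\eta$-almost sure property of $K_x$ also holds $\mathsf{WSF}^\eta$-a.s. But under $\mathsf{Perc}^\eta$, the law of $K_x$ is that of the component of $x$ under $\mathsf{Perc}^{\eta\setminus\{e\}}$, to which Lemma 3.1(b) applies. Therefore, $\mathsf{WSF}$-a.s., the limit $W(K_x):=\lim_nX_n(K_x)$ exists, is finite, and is positive if $K_x$ is infinite. The same holds for $y$, and (2.4) becomes
$$
\frac{\pi_e}{1-\pi_e}=C(e)\Big(\frac1{W(K_x)}+\frac1{W(K_y)}\Big).
$$
The right side is a.s. positive, which is (ii). It is a.s. finite when $K_x$ and $K_y$ are both infinite, which is (iii). ∎
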